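\documentclass{article}

\usepackage[text={130mm,220mm},centering]{geometry}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\fl}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\spn}[1]{\langle #1 \rangle}
\newcommand{\done}{\hfill\ensuremath{\Box}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Graff}{Graff}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\newenvironment{prooflike}[1]{\begin{trivlist}\item\textbf{#1}\ }
{\done\end{trivlist}}
\newenvironment{proof}{\begin{prooflike}{Proof}}{\end{prooflike}}
\newtheorem{thm}{Theorem}[section]
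\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{predefn}[thm]{Definition}
\newenvironment{defn}{\begin{predefn}\upshape}{\end{predefn}}

\title{Integral geometry for geodesic sets in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy
\maketitle

\begin{abstract}
Leinster found that the geodesic subsets of $\ell_1^n$ have an integral
geometry almost identical to that of Euclidean convex sets, and asked for a
common generalization. We give one. We determine all finite-dimensional
normed spaces obeying the law for Minkowski sums on which both theories rest.
Such a space has a finite-dimensional space of continuous invariant valuations
exactly when its isometry group has finitely many orbits on the extreme points
of the unit ball, and in that case we find all the valuations. For
$\ell_1$-sums of copies of a Euclidean space they are indexed by the Young
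diagrams in a rectangle, with $\ell_2^n$ a single row and $\ell_1^n$ a single
column. Steiner, Crofton, Kubota and kinematic formulas follow. The main step
is a density theorem for valuations on the $\ell_1$-product of Euclidean space
with an arbitrary metric space. Its proof is elementary, and the case of a
one-point space is Alesker's solution of McMullen's conjecture. Finally, we
construct a normed space, not obeying the law, in which a nonzero continuous
invariant valuation vanishes on every convex set.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}{Introduction}}

Hadwiger's theorem~\cite{Hadw,KlRo} says that the intrinsic volumes
$V_0,\ldots,V_n$ form a basis for the continuous, isometry-invariant
valuations on compact convex subsets of Euclidean $n$-space. The convex sets
are exactly the geodesic ones, so the question that Hadwiger answered makes
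sense in any metric space $M$: what is the vector space $\Val(M)$ of
continuous invariant valuations on its compact geodesic subsets?

Leinster~\cite{Lein} put the question in this form and answered it for
$\ell_1^n$. He found that $\Val(\ell_1^n)$ has dimension $n+1$ too, and that
the classical integral formulas survive with binomial coefficients in place of
flag coefficients. For $n\geq 2$ and every other finite $p$, the space
$\Val(\ell_p^n)$ is infinite-dimensional. He left open the problem of
explaining this and of finding a theory containing both $p=1$ and $p=2$.

Related work has concentrated on convex sets. Alesker proved that the
continuous translation-invariant valuations fixed by a compact linear group
form a finite-dimensional space if the group is transitive on the
sphere~\cite{AlesOPM}. Hadwiger's theorem has recently been established on the
sphere and in hyperbolic space~\cite{KnoeS,WaWu,Lotz,KnoeH}. In normed spaces
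there are Crofton formulas for the Holmes--Thompson intrinsic
volumes~\cite{ScWi}. Meckes~\cite[Section~5]{Meck} compared that theory with
Leinster's, observed that it has no known counterpart of his Hadwiger theorem
or Steiner formula, and suggested looking for stronger Hadwiger theorems in
normed spaces by a suitable choice of domain.

We start from a property that $\ell_1^n$ and $\ell_2^n$ share. A set is
\emph{cogeodesic} if it contains every point metrically between two of its
points. These are the convex sets in $\ell_2^n$ and the boxes in $\ell_1^n$.
Say that a normed space obeys the \emph{Minkowski law} if the sum of a compact
geodesic set and a compact cogeodesic set is always geodesic. We show that the
spaces obeying this law are precisely the $\ell_1$-sums of strictly convex
spaces and planes (Theorem~\ref{thm:law}). They include $\ell_p^n$ for all
$p\in[1,\infty)$. Our Hadwiger theorem (Theorem~\ref{thm:Had}) states that for
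such a space $F$,
\begin{quote}
\emph{$\Val(F)$ is finite-dimensional if and only if the linear isometries of
$F$ have finitely many orbits on the extreme points of its unit ball,}
\end{quote}
and it computes $\Val(F)$ whenever this is so. In dimension $n\geq 3$, the
only spaces obeying the law with $\dim\Val(F)=n+1$ are $\ell_1^n$ and
$\ell_2^n$.

The simplest family joining these two is $\ell_1^r(\ell_2^m)$, the
$\ell_1$-sum of $r$ copies of $\ell_2^m$. Here
\[
\Val\bigl(\ell_1^r(\ell_2^m)\bigr)\cong\Sym^r\Val(\ell_2^m),
\]
with an explicit basis indexed by the $\binom{m+r}{r}$ Young diagrams that fit
in an $r\times m$ rectangle. Leinster's isomorphism
$\Val(\ell_1^n)\cong\Val(\ell_2^n)$ is transposition of diagrams. It can also
be seen as the first case of Hermite reciprocity
(Corollary~\ref{cor:Hermite}).

Behind these results is a theorem requiring no symmetry beyond translations.
Let $E$ be a strictly convex space or a polygonal plane, and let $W$ be
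\emph{any} metric space. We show that a continuous valuation on the geodesic
subsets of the $\ell_1$-product $E\times W$, invariant under translations of
$E$, is determined by its values on product sets, and is a limit of sums of
explicit product valuations (Theorem~\ref{thm:dense}). Consequently, in an
$\ell_1$-sum of such spaces $E$,
\begin{quote}
\emph{the valuations $X\mapsto\Vol(X+C)$, with $C$ cogeodesic, span a dense
subspace of the continuous translation-invariant valuations.}
\end{quote}
For a single Euclidean summand this is McMullen's conjecture~\cite{McM}.
Alesker~\cite{AlesDTI} deduced it from his irreducibility theorem, of which
Hofst\"atter and Knoerr~\cite{HoKn} have given another proof. Our argument
uses neither that theorem nor any representation theory.

The difficulty lies in approximation. In $\ell_1^n$, the grid cubes meeting a
geodesic set have geodesic union~\cite{Lein}. In Euclidean space they do not,
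and one uses polytopes instead. But approximating the slices of a subset of
$E\times W$ by polytopes, one at a time, destroys the relations between slices
that make the set geodesic. We therefore construct a Euclidean form of
pixellation (Theorem~\ref{thm:approx}). It replaces each point by one of
finitely many large, nearly round bodies, in such a way that the union over
any convex set is again convex. A polynomiality argument then removes the
enlargement.

Some hypothesis on the norm is needed for a theory of this kind. We exhibit a
five-dimensional normed space with a nonzero continuous invariant valuation
that vanishes on all convex sets (Theorem~\ref{thm:exotic}). We do not
classify valuations in spaces that break the Minkowski law. These include
$\ell_\infty^n$ for $n\geq3$, the subject of a separate conjecture
in~\cite{Lein}. Our density theorem also omits planar summands that are
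neither strictly convex nor polygonal, although the Hadwiger theorem covers
them.

Sections~\ref{sec:geo} and~\ref{sec:Min} treat the algebra of geodesic sets,
and Section~\ref{sec:app} their approximation. The density theorem is proved
in Section~\ref{sec:val} and the Hadwiger theorem in Section~\ref{sec:Had}.
The integral formulas occupy Section~\ref{sec:formulas}, and the
five-dimensional example Section~\ref{sec:exotic}.

\paragraph*{Conventions} Normed spaces are real and finite-dimensional.
Products of metric spaces carry the sum of the metrics, and $\oplus$ denotes
the $\ell_1$-sum. We write $|\cdot|$ for a Euclidean norm, $\Vol$ for Lebesgue
measure, and $d_H$ for the Hausdorff metric, in which $\emptyset$ is isolated.
An \demph{extreme point} of a normed space is an extreme point of its unit
ball, and an \demph{extreme line} is an affine line in the direction of one. A
normed plane is \demph{polygonal} if its unit ball is a polygon.

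\section{Geodesic and cogeodesic sets}
\label{sec:geo}

A point $y$ of a metric space $M$ is \demph{between} $x$ and $x'$ if
$d(x,y)+d(y,x')=d(x,x')$; it is \demph{strictly} between them if it also
differs from both. Call a path $\gamma\colon[0,1]\to M$ \demph{straight} if
$\gamma(t)$ is between $\gamma(s)$ and $\gamma(s')$ whenever $s\leq t\leq s'$.
Straight paths are reparametrized distance-preserving paths. In a product,
betweenness and straightness can be tested in each factor separately.

\begin{defn}
A subset of $M$ is \demph{geodesic} if any two of its points are joined by a
straight path within it. It is \demph{cogeodesic} if it contains every point
of $M$ that is between two of its points.
\end{defn}

The second term comes from~\cite{Lein}. In normed spaces such sets are also
called $d$-convex, and are studied at length in~\cite{BMS}.

By Menger's theorem~\cite[Theorem~2.6.2]{Papa}, a compact set is geodesic if
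and only if it contains a point strictly between any two distinct points of
it. Write $\K(M)$ for the space of compact geodesic subsets of $M$. The
existence of metric midpoints passes to Hausdorff limits, so $\K(M)$ is
compact if $M$ is.

\begin{lemma}\label{lemma:meet}
Let $C$ be cogeodesic. If $X$ is geodesic then so is $X\cap C$. If $X$ and $Y$
are compact, $X\cup Y$ is geodesic, and $C$ meets both $X$ and $Y$, then $C$
meets $X\cap Y$.
\end{lemma}

\begin{proof}
A straight path with endpoints in $C$ stays in $C$. A path in $X\cup Y$ from
$X$ to $Y$ meets $X\cap Y$, by connectedness.
\end{proof}

\begin{lemma}\label{lemma:flats}
In a normed space, extreme lines are cogeodesic, every cogeodesic linear
subspace is spanned by extreme points, and the closed half-spaces bounded by a
cogeodesic hyperplane are cogeodesic.
\end{lemma}

\begin{proof}
If $z$ is strictly between $0$ and a unit vector $v$, then $v$ is a proper
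convex combination of $z/\|z\|$ and $(v-z)/\|v-z\|$. For $v$ extreme this
gives $z\in\R v$. Next, if a unit vector is a convex combination $\sum t_ie_i$
of extreme points, then each $t_ie_i$ is between it and $0$. Finally, a
straight path that left a half-space and returned would have a subpath with
endpoints on the bounding hyperplane but not contained in it. Apply this to
the broken line through a point between two given points.
\end{proof}

In particular, in a strictly convex space both the geodesic and the cogeodesic
sets are just the convex sets. For planes we need two facts of a kind familiar
in restricted-orientation convexity~\cite{FiWo}.

\begin{lemma}\label{lemma:plane}
In a normed plane:
\begin{enumerate}
\item a compact connected set meeting every extreme line in a convex set is
geodesic;
\item a compact cogeodesic set is an intersection of closed cogeodesic
half-planes.
\end{enumerate}
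\end{lemma}

\begin{proof}
A nonzero vector $v$ not spanning an extreme line can be written as
$\alpha e+\beta e'$, where $\alpha,\beta>0$ and $e,e'$ are the endpoints of an
edge of the unit ball. The norm is additive on the cone generated by $e$ and
$e'$. Given $v$, we use $e,e'$ as a basis.

For~(i), let $Y$ be the set and suppose $0,v\in Y$ with $v\neq0$. We seek a
point of $Y$ strictly between them, and may assume that $v=(\alpha,\beta)$ as
above. Suppose that $Y$ meets $[0,\alpha]\times[0,\beta]$ only in $0$ and $v$.
For $0<t<\alpha$, the vertical section of $Y$ at $t$ is a nonempty interval,
lying either above or below this rectangle. Both conditions are closed in
$t\in(0,\alpha)$, so one of them holds throughout. Taking a limit and using
convexity of vertical sections gives $(0,\beta)\in Y$ in the first case and
$(\alpha,0)\in Y$ in the second, a contradiction.

For~(ii), let $C$ be the set and suppose $0\notin C$. It suffices to find an
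extreme line through $0$ missing $C$. As $C$ is convex, some line $\R v$
misses it. If this line is not extreme, and $C$ meets both $\R e$ and $\R e'$,
then $C$ contains points $se$ and $-te'$ with $st>0$. But $0$ is between these
points.
\end{proof}

\section{Minkowski sums}
\label{sec:Min}

Adding a cogeodesic set is one example of a more general operation, which we
will also use for approximation.

\begin{defn}
Let $D$ be a compact cogeodesic subset of a normed space $E$. A
\demph{transform} on $D$ is a compact relation $T\sub D\times E$ such that:
\begin{itemize}
\item[(T1)] for each $y\in E$, the set $T^{-1}(y)=\{x:y\in T(x)\}$ is
cogeodesic;
\item[(T2)] for each straight path $\gamma$ in $D$, the set
$\bigcup_tT(\gamma(t))$ is geodesic.
\end{itemize}
Here $T(x)=\{y:(x,y)\in T\}$. For a metric space $W$ and $X\sub D\times W$,
put
\[
TX=\bigcup_{(x,w)\in X}T(x)\times\{w\}.
\]
\end{defn}

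\begin{lemma}\label{lemma:transform}
A transform $T$ maps $\K(D\times W)$ into $\K(E\times W)$. It preserves
unions, and $T(X\cap Y)=TX\cap TY$ whenever $X,Y,X\cup Y\in\K(D\times W)$.
\end{lemma}

\begin{proof}
The set $TX$ is compact. Let $(y,w)$ and $(y',w')$ be distinct points of it,
arising from $(x,w),(x',w')\in X$. Join the latter by a straight path
$(\gamma,\omega)$ in $X$. If $y\neq y'$ then by~(T2), some $T(\gamma(t))$
contains a point $y''$ strictly between $y$ and $y'$, and $(y'',\omega(t))$ is
a point of $TX$ strictly between the given ones. If $y=y'$ then by~(T1), the
straight path $(y,\omega)$ lies in $TX$. So $TX$ is geodesic. For
intersections, apply Lemma~\ref{lemma:meet} to the cogeodesic sets
$T^{-1}(y)\times\{w\}$.
\end{proof}

\begin{lemma}\label{lemma:T2}
Let $E$ be a plane and $T\sub D\times E$ a compact relation with each $T(x)$
nonempty and convex. Suppose that $\{x:T(x)\cap L\neq\emptyset\}$ is
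cogeodesic for every extreme line $L$. Then $T$ satisfies \textup{(T2)}.
\end{lemma}

\begin{proof}
Let $L$ be an extreme line or $E$ itself. The compact set
$\{(t,y):y\in T(\gamma(t))\cap L\}$ projects onto an interval with connected
fibres, so is connected. Hence $L\cap\bigcup_tT(\gamma(t))$ is connected, and
Lemma~\ref{lemma:plane}(i) applies.
\end{proof}

The implication (ii)$\Rightarrow$(iii) below adapts the classical
decomposition of a modular lattice into projective geometries~\cite{Birk}, and
von Staudt's construction of the rational numbers.

\begin{thm}\label{thm:law}
For a normed space $F$, the following are equivalent:
\begin{enumerate}
\item $F$ obeys the Minkowski law: $X+C$ is geodesic for all $X\in\K(F)$ and
all compact cogeodesic $C$;
\item every subspace spanned by extreme points is cogeodesic;
\item $F$ is an $\ell_1$-sum of strictly convex spaces and planes.
\end{enumerate}
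\end{thm}

\begin{proof}
(iii)$\Rightarrow$(i). A cogeodesic set in a product containing $(x,w)$ and
$(x',w')$ also contains $(x,w')$. So $C$ is a product of cogeodesic subsets of
the summands, and we may assume that it is nonempty and lies in one summand
$E$. Let $D\sub E$ be a large parallelepiped with edges along extreme lines;
it is cogeodesic. By Lemma~\ref{lemma:transform}, it suffices to show that
$T(x)=x+C$ is a transform on $D$. Condition~(T1) is clear. So is~(T2) if $E$
is strictly convex, and for a plane it follows from Lemma~\ref{lemma:T2}.

(i)$\Rightarrow$(ii). Suppose inductively that $L$ is a cogeodesic linear
subspace, and let $L'=L+\R v$ with $v\notin L$ extreme. For $X\in\K(F)$, the
set $X+L$ is geodesic: it is an increasing union of sets obtained from $X$ by
adding segments of extreme lines. Suppose that some $z\notin L'$ is between
$0$ and a point $w\in L'$. Then $w\notin L$. The broken line
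$X=[0,z]\cup[z,w]$ is geodesic, and $(X+L)\cap L'=L\cup(w+L)$. So $X+L$ meets
$\R v$ in exactly two points, contradicting Lemma~\ref{lemma:meet}.

(ii)$\Rightarrow$(iii). Call a cogeodesic linear subspace a \emph{flat}.
By~(ii) and Lemma~\ref{lemma:flats}, sums and intersections of flats are
flats. Choose a basis $e_1,\ldots,e_n$ of extreme points. Coordinate
projections of flats are then flats. Write $i\sim j$ if $i=j$ or the span
$\spn{e_i-te_j}$ is a flat for some $t\neq0$. For distinct $i,j,k$ we have
\begin{align}
\spn{e_i-se_k,\ e_k-te_j}\cap\spn{e_i,\ e_j}
&=\spn{e_i-ste_j},\label{eq:mult}\\
\spn{e_i-se_j,\ e_j-e_k}\cap\spn{e_i-te_k,\ e_j}
&=\spn{e_i-(s-t)e_j-te_k}.\label{eq:subtr}
\end{align}
By~\eqref{eq:mult}, $\sim$ is an equivalence relation. Projecting onto
coordinate planes shows that each extreme point is supported on a single
class. Since the unit ball is the convex hull of its extreme points, $F$ is
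the $\ell_1$-sum of the subspaces spanned by the classes.

Let $E$ be one of these subspaces, of dimension at least $3$.
By~\eqref{eq:mult}, we can rescale its basis so that every $\spn{e_i-e_j}$ is
a flat. Consider the set of $t$ such that $\spn{e_i-te_j}$ is a flat for all
distinct $i,j$ in the class. It contains $0$ and $1$ and is closed under
inversion of nonzero elements. It is closed under multiplication and
subtraction by~\eqref{eq:mult} and~\eqref{eq:subtr}. So it contains
$\mathbb{Q}$. A rational line $\spn{e_i-\sum_{j\neq i}t_je_j}$ in $E$ is the
intersection over $j\neq i$ of the flats
$\spn{e_i-t_je_j}+\spn{e_k:k\neq i,j}$. Hence every rational subspace of $E$
is a flat.

Now if $z$ is between $0$ and $v$ in $E$, then $u(z)$ is between $0$ and
$u(v)$ for every rational linear form $u$, and so for every linear form. Thus
$z\in[0,v]$, and $E$ is strictly convex.
\end{proof}

\section{Approximation of geodesic sets}
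\label{sec:app}

Call a normed space $E$ \demph{elementary} if it is strictly convex or a
polygonal plane. Every compact cogeodesic set in $E$ is then an intersection
of closed cogeodesic half-spaces. We fix a cogeodesic convex body $Q\sub E$ as
follows. If $E$ is strictly convex, identify it linearly with $\R^n$ and let
$Q$ be the Euclidean unit ball. If $E$ is polygonal, let $Q$ be the sum of the
segments $[0,v]$ over all extreme points $v$.

A transform $T$ on $D$ is \demph{pixellated} if each $T(x)$ is cogeodesic and
there are compact cogeodesic sets $A_1,\ldots,A_N\sub D$ such that $T(x)$
depends only on $\{m:x\in A_m\}$.

\begin{thm}\label{thm:approx}
Let $D$ be a compact cogeodesic subset of an elementary space, and let
$\eps>0$. There exist a transform $S$ on $D$ and a number $\lambda_0>0$ such
that:
\begin{enumerate}
\item $d_H(S(x),\{x\})\leq\eps$ for all $x\in D$;
\item for every $\lambda\geq\lambda_0$ and $\tau>0$, there is a pixellated
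transform $T$ on $D$ with $d_H(T(x),S(x)+\lambda Q)\leq\tau$ for all $x\in D$.
\end{enumerate}
\end{thm}

It is essential that $\lambda_0$ does not depend on $\tau$. In the strictly
convex case we will sample the support function of $S(x)$ on a fine grid,
round the samples, and interpolate. For the resulting unions to be convex,
neighbouring rounded samples should reach their maxima on a convex set at the
same point. We arrange this by bending the level sets at which rounding takes
place, so that they are tangent wherever they meet.

Call $j,j'\in\Z^n$ \demph{neighbours} if $\|j-j'\|_\infty\leq3$.

\begin{lemma}\label{lemma:tangent}
There exist smooth functions $\vartheta_j\colon\R^n\to\R$ $(j\in\Z^n)$ and a
constant $M>0$ such that:
\begin{enumerate}
\item $|\vartheta_j(\xi)-j\cdot\xi|\leq M$ and $\|D^2\vartheta_j(\xi)\|\leq M$
for all $j$ and $\xi$;
\item if $j,j'$ are neighbours and
$\vartheta_j(\xi)-\vartheta_{j'}(\xi)\in\Z$, then
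$\nabla\vartheta_j(\xi)=\nabla\vartheta_{j'}(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $N>3(n+1)$. Choose $\theta_j\in(0,1)$, depending only on $j$
modulo $N\Z^n$, so that these $N^n$ numbers together with $1$ are linearly
independent over $\mathbb{Q}$. Put $l_j(\xi)=\theta_j+j\cdot\xi$. For
$a\in\R^n$, form a graph on $\Z^n$ by joining neighbours $j,j'$ whenever
$l_j(a)-l_{j'}(a)\in\Z$. It depends only on $a$ modulo $\Z^n$.

Each component of this graph has at most $n+1$ vertices. Otherwise there is a
connected set of $n+2$ vertices $j_0,\ldots,j_{n+1}$, and these are distinct
modulo $N\Z^n$. Choose integers $c_i$, not all zero, with $\sum c_i=0$ and
$\sum c_ij_i=0$. The numbers $l_{j_i}(a)$ are congruent modulo $\Z$, so
\[
\sum c_i\theta_{j_i}=\sum c_il_{j_i}(a)\in\Z,
\]
a contradiction.

Let $b_a(j)$ be the barycentre of the component of $j$, so that
$\|b_a(j)-j\|_\infty\leq3n$, and put
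\[
l_j^a(\xi)=l_j(a)+b_a(j)\cdot(\xi-a)=l_j(\xi)+(b_a(j)-j)\cdot(\xi-a).
\]
Only finitely many functions $l_j-l_{j'}$ arise from pairs of neighbours. So
there is an open ball $U_a$ about $a$ on which, for every such pair, one of
the following holds for some $k\in\Z$:
\begin{itemize}
\item[(a)] $j$ and $j'$ are joined, $l_j^a-l_{j'}^a$ is identically $k$, and
$|l_j-l_{j'}-k|<1$;
\item[(b)] $j$ and $j'$ are not joined, and both $l_j^a-l_{j'}^a$ and
$l_j-l_{j'}$ take values in $(k,k+1)$.
\end{itemize}
We may take the radius to depend only on $a$ modulo $\Z^n$. By compactness of
$\R^n/\Z^n$, there is a smooth partition of unity $(\zeta_a)$, indexed by
finitely many cosets of $\Z^n$, with $\zeta_a\geq0$ compactly supported in
$U_a$ and $\zeta_{a+m}(\xi)=\zeta_a(\xi-m)$ for $m\in\Z^n$. Define
\[
\vartheta_j(\xi)=\sum_a\zeta_a(\xi)\,l_j^a(\xi)
=l_j(\xi)+\sum_a\zeta_a(\xi)\,(b_a(j)-j)\cdot(\xi-a).
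\]
The last expression gives~(i), uniformly in $j$.

For~(ii), suppose that $\vartheta_j(\xi)-\vartheta_{j'}(\xi)=k\in\Z$, and put
$s=l_j(\xi)-l_{j'}(\xi)$. For each $a$ with $\zeta_a(\xi)>0$, the number
$l_j^a(\xi)-l_{j'}^a(\xi)$ lies in $[\floor{s},\lceil s\rceil]$. The weighted
mean $k$ of these numbers is an endpoint of that interval, so they all equal
$k$. Thus case~(a) holds for each such $a$, and $l_j^a-l_{j'}^a-k$ vanishes
identically. For every other $a$, the nonnegative function $\zeta_a$ vanishes
at $\xi$ together with its gradient. Hence each term of
\[
\vartheta_j-\vartheta_{j'}-k=\sum_a\zeta_a\,(l_j^a-l_{j'}^a-k)
\]
has zero gradient at $\xi$.
\end{proof}

\begin{lemma}\label{lemma:max}
Let $f_1,\ldots,f_q$ be smooth concave functions on $\R^n$ such that
$\nabla f_i(x)=\nabla f_j(x)$ whenever $f_i(x)-f_j(x)\in\Z$. On any nonempty
compact convex set $K$, the functions $\floor{f_1},\ldots,\floor{f_q}$ attain
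their maxima at a common point.
\end{lemma}

\begin{proof}
Subtracting integers, assume that $\max_K\floor{f_i}=0$ for all $i$. Let $x_0$
maximize $\min_if_i$ on $K$. The functions achieving the minimum at $x_0$ all
have the same gradient $p$ there. If $p\cdot(x-x_0)>0$ for some $x\in K$, then
moving slightly towards $x$ increases $\min_if_i$. So $p\cdot(x-x_0)\leq0$ on
$K$, and by concavity, $x_0$ maximizes each of those functions on $K$. Their
maxima are nonnegative, so $\min_if_i(x_0)\geq0$.
\end{proof}

\begin{prooflike}{Proof of Theorem~\ref{thm:approx}}
As all norms on $E$ are equivalent, we may use any of them to measure $d_H$.

\emph{The polygonal case.} Take $S(x)=\{x\}$ and $\lambda_0=1$. Write
$Q=\{y:u(y)\leq1\text{ for all }u\in\Omega\}$, with one linear form
$u\in\Omega$ for each edge. Then $\Omega=-\Omega$, and the extreme lines are
the level sets of the forms in $\Omega$. For $\eta>0$ and $x\in D$, put
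\[
T(x)=\bigl\{y:u(y)\leq\lambda+\eta\floor{u(x)/\eta}
\text{ for all }u\in\Omega\bigr\}.
\]
When $\eta$ is small, this polygon is within $\tau$ of $x+\lambda Q$, and
equality is attained in each of its defining inequalities. The relation $T$ is
compact because the floor function is upper semicontinuous. The condition that
$T(x)$ contains a given point, or meets a given extreme line, is a finite
system of inequalities $u(x)\geq k\eta$ with $u\in\Omega$ and $k\in\Z$. So $T$
is a transform by Lemma~\ref{lemma:T2}. The sets $D\cap\{u\geq k\eta\}$ show
that it is pixellated.

\emph{The strictly convex case.} Choose $R>0$ with $D\sub RQ$, and put
\[
c=\eps/R^2,\qquad r(x)=c(R^2-|x|^2),\qquad S(x)=x+r(x)Q.
\]
Since $r$ is concave, the relation $S$ is a convex subset of $D\times E$, and
is therefore a transform. It satisfies~(i).

Take $\vartheta_j$ and $M$ from Lemma~\ref{lemma:tangent}. Given
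$\delta\in(0,1]$, put
\[
\sigma=c\delta/M,\qquad\eta=\sigma\delta,\qquad
f_j(x)=\vartheta_j(x/\delta)+r(x)/\eta.
\]
The Hessian of $r/\eta$ is $-2M\delta^{-2}$ times the identity, so each $f_j$
is concave. Lemma~\ref{lemma:max} applies to any family of the $f_j$ whose
indices are pairwise neighbours.

Fix a smooth function $\rho\geq0$, compactly supported in $(-2,2)^n$, with
$\sum_j\rho(z-j)=1$ and $\sum_j\rho(z-j)j=z$ for all $z\in\R^n$. (Convolve
$\prod_i\max\{0,1-|z_i|\}$ with an even mollifier.) For $x\in D$ and
$u\in\R^n$, define
\[
g_x(u)=\eta\sum_j\rho(u/\sigma-j)\floor{f_j(x)}.
\]
We have $\eta\floor{f_j(x)}=\sigma j\cdot x+r(x)+\eta\beta_j(x)$ with
$|\beta_j(x)|\leq M+1$. Hence
\[
g_x(u)=u\cdot x+r(x)+e_x(u),\qquad
e_x(u)=\eta\sum_j\rho(u/\sigma-j)\beta_j(x),
\]
and for a constant $M'$ depending only on $M$ and $\rho$,
\[
|e_x|\leq M'\eta,\qquad|\nabla e_x|\leq M'\delta,\qquad
\|D^2e_x\|\leq M'\eta/\sigma^2=M'M/c.
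\]
All three quantities are bounded independently of $x$ and $\delta$.

At a unit vector $u$, the $1$-homogeneous extension of $\lambda+e_x$ from the
unit sphere has Hessian $(\lambda+e_x-u\cdot\nabla e_x)I+D^2e_x$ on $u^\perp$.
We can therefore choose $\lambda_0$, independent of $x$ and $\delta$, so that
for $\lambda\geq\lambda_0$ this extension is convex and $\lambda+g_x>0$ on the
sphere. Then $\lambda+g_x$, restricted to the sphere, is the support function
of a convex body
\[
T(x)=\{y:u\cdot y\leq\lambda+g_x(u)\text{ whenever }|u|=1\}
\]
containing $0$. Moreover $d_H(T(x),S(x)+\lambda Q)\leq M'\eta$, which is at
most $\tau$ for small $\delta$.

The relation $T$ is compact, since $g_x(u)$ is upper semicontinuous in $x$.
Only finitely many $j$ contribute on the sphere, so $T(x)$ is determined by
membership of $x$ in finitely many of the convex sets $D\cap\{f_j\geq k\}$,
$k\in\Z$. It remains to check (T1) and (T2). For this, note that the indices
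$j$ contributing to $g_x(u)$ at a fixed $u$ are pairwise neighbours.

For~(T1), fix $u$ and a line segment in $D$. By Lemma~\ref{lemma:max}, the
contributing functions $\floor{f_j}$ have a common maximum point on the
segment. Each has convex superlevel sets, so is nondecreasing up to that point
and nonincreasing after it. The same then holds for $x\mapsto g_x(u)$. So this
function has convex superlevel sets, and $T^{-1}(y)$ is an intersection of
such sets.

For~(T2), let $K\sub D$ be a segment and $T(K)=\bigcup_{x\in K}T(x)$. By
Lemma~\ref{lemma:max}, the convex hull of $T(K)$ has support function
\[
\lambda+\max_{x\in K}g_x(u)
=\lambda+\eta\sum_j\rho(u/\sigma-j)\max_K\floor{f_j}
\]
on the sphere. This is smooth, so each supporting hyperplane touches the hull
at just one point. That hyperplane also touches the compact set $T(K)$. Hence
$T(K)$ contains the whole boundary of its convex hull. Being star-shaped about
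$0$, it equals its convex hull.
\end{prooflike}

\section{Valuations}
\label{sec:val}

A \demph{valuation} on a metric space $M$ is a function
$\phi\colon\K(M)\to\R$ with $\phi(\emptyset)=0$ and
\[
\phi(X\cup Y)+\phi(X\cap Y)=\phi(X)+\phi(Y)
\]
whenever all four sets belong to $\K(M)$. For a group $H$ of isometries,
$\Val(M;H)$ denotes the space of continuous $H$-invariant valuations, with the
topology of uniform convergence on $\K(M_0)$ for each compact $M_0\sub M$. We
omit $H$ when it is the full isometry group.

Throughout this section, $E$ is an elementary space of dimension $n$ and $W$
is an arbitrary metric space. The group $E$ acts on $E\times W$ by
translation. For $X\in\K(E\times W)$ and a closed cogeodesic $A\sub E$, write
\[
X|_A=X\cap(A\times W),\qquad X[A]=\pi_W(X|_A).
\]
Both are geodesic. By Lemma~\ref{lemma:meet}, both operations preserve unions,
and preserve intersections of pairs with geodesic union. The same is true of
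transforms, and in particular of $X\mapsto X+C$ for compact cogeodesic
$C\sub E$. So composing a valuation with any of these operations gives a
valuation. By compactness, the operations also commute with decreasing
intersections. Our integrands will be continuous functions of compact sets
that vary upper semicontinuously, and hence Borel.

Choose a basis $e_1,\ldots,e_n$ of $E$ consisting of extreme points. For
$I\sub\{1,\ldots,n\}$, put $\Pi_I=\sum_{i\in I}[0,e_i]$. Write $\Pi$ for the
largest of these cogeodesic sets, and normalize Lebesgue measure so that
$\Vol(\Pi)=1$. Cutting repeatedly along the hyperplanes of the integer grid
shows that every valuation $\phi$ on $E\times W$ satisfies
\begin{equation}\label{eq:grid}
\phi(X)=\sum_{z\in\Z e_1+\cdots+\Z e_n}\ \sum_I(-1)^{n-|I|}
\phi\bigl(X|_{z+\Pi_I}\bigr).
\end{equation}

\begin{lemma}\label{lemma:poly}
Let $\phi\in\Val(E\times W;E)$ and $X\in\K(E\times W)$. Then
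$\phi(X+\lambda Q)$ is a polynomial in $\lambda\geq0$ of degree at most $n$.
\end{lemma}

\begin{proof}
We begin as in~\cite[Lemma~4.1]{Lein}. If $v$ spans an extreme line and
$s,t\geq0$, then $X+[-s,0]v$ and $X+[0,t]v$ have union $X+[-s,t]v$ and
intersection $X$. So the continuous function
$t\mapsto\phi(X+[0,t]v)-\phi(X)$ is additive, hence linear. If $Z=\sum[0,v_i]$
is a finite sum of such segments, then $\phi(X+\sum t_i[0,v_i])$ is affine in
each $t_i\geq0$, and $\phi(X+\lambda Z)$ is a polynomial in $\lambda$.

Apply~\eqref{eq:grid} to $X+\lambda Z$. As $\lambda\to\infty$ there are
$O(\lambda^n)$ nonzero terms. Each is bounded by the maximum of $|\phi|$ on
the compact space $\K(\Pi\times\pi_WX)$. So the degree is at most $n$.
Finally, $Q$ is a limit of translates of such sets $Z$, and a pointwise limit
of polynomials of degree at most $n$ is another one.
\end{proof}

For a compact cogeodesic $C\sub E$ and a continuous valuation $\psi$ on $W$,
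define
\[
[C,\psi](X)=\int_E\psi\bigl(X[a-C]\bigr)\,da.
\]
This is a version of Alesker's exterior product~\cite{AlesMS}. On product
sets,
\begin{equation}\label{eq:onprod}
[C,\psi](K\times Z)=\Vol(K+C)\,\psi(Z).
\end{equation}

\begin{lemma}\label{lemma:cts}
$[C,\psi]\in\Val(E\times W;E)$.
\end{lemma}

\begin{proof}
Only continuity needs proof, and we may assume that $C\neq\emptyset$. For
$\lambda>0$, put $C'=C+\lambda Q$ and
\[
\phi_\lambda(X)=[C,\psi](X+\lambda Q)=\int_E\psi\bigl(X[a-C']\bigr)\,da.
\]
We first show that $\phi_\lambda$ is continuous. For compact $Y\sub E$, the
set $(Y+C')\setminus(Y+\operatorname{int}C')$ is null. Indeed, each of its
points lies in a convex body whose interior misses it, so it has no points of
density.

Let $X_k\to X$. Apply the last observation to $Y=\pi_EU$, where $U$ runs over
the closed balls in $X$ with rational radius and centre in a countable dense
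set. It follows that for almost every $a$, each point of $X|_{a-C'}$ is a
limit of points of $X$ lying over the interior of $a-C'$. For such $a$ we have
$X_k|_{a-C'}\to X|_{a-C'}$. All the $X_k$ lie in one compact set, so
$\phi_\lambda(X_k)\to\phi_\lambda(X)$ by dominated convergence.

Since $\phi_{\lambda+\mu}(X)=\phi_\lambda(X+\mu Q)$, Lemma~\ref{lemma:poly}
shows that $\phi_\lambda(X)$ is a polynomial of degree at most $n$ in
$\lambda>0$. It tends to $[C,\psi](X)$ as $\lambda\downarrow0$, again by
dominated convergence. So $[C,\psi]$ is a linear combination of
$\phi_1,\ldots,\phi_{n+1}$.
\end{proof}

The half-space argument in the next proof follows Groemer's proof of his
extension theorem~\cite{Groe}.

\begin{lemma}\label{lemma:finite}
Let $\phi$ be a continuous valuation on $E\times W$, and $T$ a pixellated
transform on $D$. There are finitely many compact cogeodesic sets $A_J\sub D$,
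and linear combinations $\psi_J$ of the valuations $Z\mapsto\phi(T(x)\times Z)$,
such that
\[
\phi(TX)=\sum_J\psi_J\bigl(X[A_J]\bigr)
\qquad\text{for all }X\in\K(D\times W).
\]
\end{lemma}

\begin{proof}
Take $A_1,\ldots,A_N$ as in the definition of pixellated transform, and write
$I(x)=\{m:x\in A_m\}$. For $I\sub\{1,\ldots,N\}$, put
$\phi_I(Z)=\phi(T(x)\times Z)$ if $I=I(x)$ for some $x\in D$, and $\phi_I=0$
otherwise. Define $\psi_J$ by M\"obius inversion, so that
$\phi_I=\sum_{J\sub I}\psi_J$, and put $A_J=D\cap\bigcap_{m\in J}A_m$. Then
\[
\nu(X)=\phi(TX)-\sum_J\psi_J\bigl(X[A_J]\bigr)
\]
is a valuation, continuous along decreasing sequences.

We prove by induction on $k$ that $\nu(X)=0$ whenever $\pi_EX$ is, for each
$m>k$, either contained in or disjoint from $A_m$. When $k=0$, the set $I(x)$
is constant on $\pi_EX$, so $TX$ is a product and $\nu(X)=0$ by the choice of
the $\psi_J$.

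Let $k\geq1$, and let $H$ be a closed cogeodesic half-space containing $A_k$
in its interior. The inductive hypothesis applies to the parts of $X$ over
$\partial H$ and over the opposite closed half-space. Hence
$\nu(X)=\nu(X|_H)$. Now $A_k$ is the intersection of a sequence of such
half-spaces. Iterating and passing to the limit gives $\nu(X)=\nu(X|_{A_k})$,
which is zero by the inductive hypothesis. The case $k=N$ is the lemma.
\end{proof}

\begin{thm}\label{thm:dense}
Let $E$ be elementary, $W$ a metric space, and $\phi\in\Val(E\times W;E)$. Let
$\Psi$ be the linear span of the valuations $Z\mapsto\phi(K\times Z)$ on $W$,
with $K\sub E$ compact and cogeodesic. Then $\phi$ lies in the closure of the
span of the valuations $[C,\psi]$, with $C\sub E$ compact and cogeodesic and
$\psi\in\Psi$. In particular, if $\phi$ vanishes on all the sets $K\times Z$
then $\phi=0$.
\end{thm}

\begin{proof}
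Fix compact sets $E_0\sub E$ and $W_0\sub W$, and let $\tau>0$. Note that
$\phi$ is uniformly continuous on the geodesic subsets of any compact set.
Apply Theorem~\ref{thm:approx} with $D=\Pi$ and $\eps$ so small that
$|\phi(Y)-\phi(SY)|\leq\tau/2$ for all $Y\in\K(\Pi\times W_0)$. By
Lemma~\ref{lemma:poly} and Lagrange interpolation, there are constants $c_k$,
independent of $Y$, with
\[
\phi(SY)=\sum_{k=0}^nc_k\,\phi\bigl(SY+(\lambda_0+k)Q\bigr).
\]
With $S$, $\lambda_0$ and the $c_k$ now fixed, Theorem~\ref{thm:approx}(ii)
provides pixellated transforms $T_k$ such that $\sum_kc_k\phi(T_kY)$ is within
$\tau/2$ of this for all $Y$. So by Lemma~\ref{lemma:finite}, there are
finitely many compact cogeodesic sets $A_i$ and valuations $\psi_i\in\Psi$
with
\begin{equation}\label{eq:local}
\Bigl|\phi(Y)-\sum_i\psi_i\bigl(Y[A_i]\bigr)\Bigr|\leq\tau
\qquad\text{for all }Y\in\K(\Pi\times W_0).
\end{equation}

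Let $X\in\K(E_0\times W_0)$. Applying~\eqref{eq:grid} to $X-a$ and integrating
over $a\in\Pi$ gives
\[
\phi(X)=\sum_I(-1)^{n-|I|}\int_E\phi\bigl((X-a)|_{\Pi_I}\bigr)\,da.
\]
Use~\eqref{eq:local} with $Y=(X-a)|_{\Pi_I}$. This set is empty unless
$a\in E_0-\Pi$, and $Y[A_i]=X[a+(\Pi_I\cap A_i)]$. Therefore
\[
\Bigl|\phi(X)-\sum_{I,i}(-1)^{n-|I|}\bigl[-(\Pi_I\cap A_i),\psi_i\bigr](X)
\Bigr|\leq2^n\Vol(E_0-\Pi)\,\tau.
\]
As $\tau$ was arbitrary, the theorem follows.
\end{proof}

\begin{cor}\label{cor:McM}
Let $F$ be an $\ell_1$-sum of elementary spaces. The valuations
$X\mapsto\Vol(X+C)$, with $C\sub F$ compact and cogeodesic, span a dense
subspace of $\Val(F;F)$. An element of $\Val(F;F)$ is determined by its values
on compact cogeodesic sets.
\end{cor}

\begin{proof}
Use induction on the number of summands, starting from $F=0$. If $F=E\oplus W$
and $\phi\in\Val(F;F)$, then $\Psi\sub\Val(W;W)$. The map
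$\psi\mapsto[C,\psi]$ is continuous, and by Fubini's theorem it sends
$\Vol(\,\cdot+C')$ to $\Vol(\,\cdot+(C\times C'))$. Both statements now follow
from Lemma~\ref{lemma:cts} and Theorem~\ref{thm:dense}.
\end{proof}

\begin{cor}\label{cor:product}
Let $G$ be a compact group of linear isometries of $E$, and $\overline{G}$ the
group generated by $G$ and the translations. Suppose that
$\Val(E;\overline{G})$ is finite-dimensional. For any group $H$ of isometries
of $W$, restriction to product sets defines an isomorphism
\[
\Val(E\times W;\overline{G}\times H)\cong\Val(E;\overline{G})\otimes\Val(W;H).
\]
\end{cor}

\begin{proof}
Let $(\mu_i)$ be a basis of $\Val(E;\overline{G})$. For $\phi$ on the left, we
can write $\phi(K\times Z)=\sum_i\mu_i(K)\psi_i(Z)$. By linear independence of
the $\mu_i$, each $\psi_i$ is a finite linear combination of valuations
$\phi(K\times\cdot\,)$, so belongs to $\Val(W;H)$. This defines the map, and
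it is injective by Theorem~\ref{thm:dense}.

By Corollary~\ref{cor:McM}, the valuations $\mu_C(K)=\int_G\Vol(gK+C)\,dg$
span a dense subspace of $\Val(E;\overline{G})$, and hence all of it.
By~\eqref{eq:onprod}, $\mu_C\otimes\psi$ is the image of
$X\mapsto\int_G[C,\psi](gX)\,dg$.
\end{proof}

\section{An analogue of Hadwiger's theorem}
\label{sec:Had}

Let $F$ be a normed space obeying the Minkowski law, and $G$ its compact group
of linear isometries. By the Mazur--Ulam theorem, $G$ and the translations
generate the full isometry group.

We use a continuity theorem of Leinster~\cite[Theorem~4.2]{Lein}. It concerns
any class of compact subsets of $\R^n$ that contains the singletons, is closed
under adding compact coordinate boxes, and whose members meet every
axis-parallel line in a convex set. It states that a monotone
translation-invariant valuation on such a class is continuous. Taking a basis
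of extreme points, we obtain:

\begin{lemma}\label{lemma:mono}
Every monotone translation-invariant valuation on $F$ is continuous.\done
\end{lemma}

For example, let $v$ be an extreme point. Both $\Vol(X)$ and $\Vol(X+[0,v])$
are monotone translation-invariant valuations, so
\[
w_v(X)=\int_G\bigl(\Vol(X+[0,gv])-\Vol(X)\bigr)\,dg
\]
defines an element of $\Val(F)$. Another is $\chi$, which takes the value $1$
on every nonempty set.

\begin{lemma}\label{lemma:orbits}
Let $v$ run over representatives of the $G$-orbits of extreme points. The
valuations $w_v$ are linearly independent. If $F$ is a polygonal plane, then
together with $\chi$ and $\Vol$ they form a basis of $\Val(F)$.
\end{lemma}

\begin{proof}
Choose a $G$-invariant inner product. On a unit cube in the hyperplane
orthogonal to a unit vector $u$, the value of $w_v$ is $\int_G|u\cdot gv|\,dg$.
This is the cosine transform of a nonzero even measure supported on the orbit
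of $v/|v|$. The cosine transform is injective on even signed measures on the
sphere~\cite[Section~3.5]{Schn}, and the orbits are disjoint. This proves
independence.

Let $F$ be polygonal. By Corollary~\ref{cor:McM}, the valuations
$\mu_C=\int_G\Vol(\,\cdot+gC)\,dg$, with $C$ nonempty, compact and cogeodesic,
span a dense subspace of $\Val(F)$. Since $-1\in G$, for convex $K$ we have
\[
\mu_C(K)=\Vol(K)+\Vol(C)\chi(K)+\int_GV\bigl(K,g(C-C)\bigr)\,dg,
\]
where $V$ is mixed area. By Lemma~\ref{lemma:plane}(ii), $C-C$ is a sum of
segments of extreme lines. So on convex sets, $\mu_C$ agrees with a
combination of $\chi$, $\Vol$ and the $w_v$. By Corollary~\ref{cor:McM} they
agree everywhere. These finitely many valuations therefore span $\Val(F)$.
They are independent because $\chi$, $w_v$ and $\Vol$ are homogeneous on
convex sets, of degrees $0$, $1$ and $2$.
\end{proof}

\begin{thm}\label{thm:Had}
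Let $F$ be a normed space obeying the Minkowski law. The following are
equivalent:
\begin{enumerate}
\item $\Val(F)$ is finite-dimensional;
\item the linear isometries of $F$ have finitely many orbits on its extreme
points;
\item $F$ is an $\ell_1$-sum of Euclidean spaces and polygonal planes.
\end{enumerate}
In that case, write $F=E_1^{\oplus r_1}\oplus\cdots\oplus E_q^{\oplus r_q}$,
where the $E_j$ are pairwise non-isometric and each is a nonzero Euclidean
space or a polygonal plane with at least six extreme points. Then restriction
to product sets gives an isomorphism
\[
\Val(F)\cong\Sym^{r_1}\Val(E_1)\otimes\cdots\otimes\Sym^{r_q}\Val(E_q).
\]
\end{thm}

Such a decomposition exists because a plane with four extreme points is
$\R\oplus\R$. Bases of the spaces $\Val(E_j)$ are given by Hadwiger's theorem
and Lemma~\ref{lemma:orbits}.

\begin{proof}
Lemma~\ref{lemma:orbits} gives (i)$\Rightarrow$(ii).

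Assume~(ii), and decompose $F$ as in Theorem~\ref{thm:law}. The extreme points
of $F$ are those of the summands. A $G$-invariant Euclidean norm takes
finitely many values on them. It is therefore constant on the unit sphere of
any strictly convex summand, which must be Euclidean. Now let $E$ be a planar
summand with infinitely many extreme points. The identity component $G^0$ has
finite index in $G$, so has finitely many orbits on the extreme points. Each
orbit is connected, so lies in a single summand. Hence $G^0$ preserves $E$ and
acts on it nontrivially. It therefore acts as the full rotation group, and $E$
is Euclidean. This proves~(iii).

Assume~(iii), and decompose $F$ as stated. Two distinct extreme lines through
$0$ belong to the same summand exactly when their span contains a third. So
$G$ permutes the summands, and $G=\prod_jG_j^{r_j}\rtimes S_{r_j}$, where
$G_j$ is the linear isometry group of $E_j$. By repeated use of
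Corollary~\ref{cor:product}, the continuous valuations invariant under
translations and $\prod_jG_j^{r_j}$ form the space
$\bigotimes_j\Val(E_j)^{\otimes r_j}$. The symmetric groups act by permuting
tensor factors. Taking their invariants gives the isomorphism, and hence~(i).
\end{proof}

\begin{cor}
Let $F$ be a normed space of dimension $n\geq1$ obeying the Minkowski law.
Then $\dim\Val(F)\geq n+1$. Equality holds if and only if $F$ is isometric to
$\ell_1^n$, to $\ell_2^n$, or to a polygonal plane whose linear isometries are
transitive on its extreme points.
\end{cor}

\begin{proof}
We may assume that the conditions of Theorem~\ref{thm:Had} hold. Put
$m_j=\dim E_j$. Then $\dim\Val(E_j)\geq m_j+1$, with equality unless $E_j$ is
a polygonal plane with more than one orbit of extreme points. Hence
\[
\dim\Val(F)\geq\prod_j\binom{m_j+r_j}{r_j}\geq\prod_j(m_jr_j+1)\geq n+1.
\]
The second inequality is an equality exactly when $m_j=1$ or $r_j=1$ for each
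$j$, and the third exactly when $q=1$.
\end{proof}

We now make the basis explicit for
$F=\ell_2^{m_1}\oplus\cdots\oplus\ell_2^{m_r}$. Let $\omega_k$ be the volume
of the Euclidean unit $k$-ball. The \demph{flag coefficients} are
\[
\fl{m}{k}=\binom{m}{k}\frac{\omega_m}{\omega_k\,\omega_{m-k}}.
\]
Following~\cite{KlRo}, give the Grassmannian $\Gr_{m,k}$ the invariant measure
of total mass $\fl{m}{k}$. We extend this notation to multi-indices
$m=(m_1,\ldots,m_r)$ and $k=(k_1,\ldots,k_r)$ by taking products, with
inequalities read coordinatewise. Thus $\Gr_{m,k}$ consists of the subspaces
$P=P_1\times\cdots\times P_r$ of $F$ with $\dim P_s=k_s$. Writing $\pi_P$ for
orthogonal projection, define the \demph{intrinsic volumes} of $X\in\K(F)$ by
\[
V_k(X)=\int_{\Gr_{m,k}}\Vol_P(\pi_PX)\,dP\qquad(0\leq k\leq m).
\]

\begin{thm}\label{thm:basis}
The intrinsic volumes $V_k$ form a basis for the continuous valuations on
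$\ell_2^{m_1}\oplus\cdots\oplus\ell_2^{m_r}$ that are invariant under
translations and $O(m_1)\times\cdots\times O(m_r)$.

For positive integers $m$ and $r$, the space $\Val(\ell_1^r(\ell_2^m))$ has a
basis indexed by the partitions $m\geq\alpha_1\geq\cdots\geq\alpha_r\geq0$.
The element indexed by $\alpha$ is the sum of the $V_k$ over the distinct
rearrangements $k$ of $\alpha$, and is homogeneous of degree $\sum\alpha_s$.
\end{thm}

\begin{proof}
The fibres of $\pi_P$ are cogeodesic, so $V_k$ is a valuation by
Lemma~\ref{lemma:meet}. It has the stated invariance and homogeneity, and is
continuous by Lemma~\ref{lemma:mono}. The Euclidean Cauchy--Kubota formula
gives
\begin{equation}\label{eq:Vprod}
V_k(K_1\times\cdots\times K_r)=V_{k_1}(K_1)\cdots V_{k_r}(K_r).
\end{equation}
Now apply Hadwiger's theorem, Corollary~\ref{cor:product} and
Theorem~\ref{thm:Had}.
\end{proof}

When $m=1$, the basis element of degree $i$ is the sum of the volumes of the
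projections onto the $i$-dimensional coordinate subspaces. We recover
Leinster's Hadwiger theorem~\cite[Theorem~5.4]{Lein}.

\section{Analogues of the integral formulas}
\label{sec:formulas}

We keep $F=\ell_2^{m_1}\oplus\cdots\oplus\ell_2^{m_r}$ and the multi-index
notation. Let $B_s$ be the unit ball of the $s$th summand. Let $\Graff_{m,k}$
be the set of affine subspaces $P+q$ with $P\in\Gr_{m,k}$ and $q\in P^\perp$,
with measure $dq\,dP$. Let $\mathscr{M}$ be the product of the isometry groups
of the summands, with Haar measure normalized as the product of Lebesgue
measure and a probability measure.

\begin{thm}\label{thm:formulas}
Let $X\in\K(F)$, let $C\sub F$ be compact and cogeodesic, let
$0\leq j\leq k\leq m$, and let $\lambda\in[0,\infty)^r$. Then the Steiner,
Crofton, Kubota and kinematic formulas hold in the form
\begin{align*}
V_k\bigl(X+(\lambda_1B_1\times\cdots\times\lambda_rB_r)\bigr)
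&=\sum_{0\leq i\leq k}\binom{m-i}{m-k}\frac{\omega_{m-i}}{\omega_{m-k}}
V_i(X)\lambda^{k-i},\\
\int_{\Graff_{m,k}}V_j(X\cap A)\,dA&=\fl{m+j-k}{j}V_{m+j-k}(X),\\
\int_{\Gr_{m,k}}V_j(\pi_PX)\,dP&=\fl{m-j}{m-k}V_j(X),\\
\int_{\mathscr{M}}V_k(gX\cap C)\,dg
&=\sum_{\substack{i+i'=m+k\\ i,\,i'\leq m}}
\fl{m}{i}^{-1}\fl{i'}{k}V_i(X)V_{i'}(C).
\end{align*}
\end{thm}

\begin{proof}
The sets on the left are geodesic by the Minkowski law and
Lemma~\ref{lemma:meet}; note that $\pi_PX=(X+P^\perp)\cap P$. As a function of
$X$, each left-hand side is a monotone translation-invariant valuation, and so
is continuous. By Corollary~\ref{cor:McM}, it suffices to check the formulas
when $X$ is a product of convex sets. Since $C$ is also such a product, both
sides then factorize by~\eqref{eq:Vprod}. We are left with the case $r=1$,
which is classical~\cite{KlRo}.
\end{proof}

For $\ell_1^n$, all the flag coefficients equal $1$. The binomial coefficients
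of~\cite{Lein} appear on summing or averaging over the permutations of the
summands.

Transposing diagrams in Theorem~\ref{thm:basis} gives a canonical graded
isomorphism between $\Val(\ell_1^r(\ell_2^m))$ and $\Val(\ell_1^m(\ell_2^r))$.
One can also choose an isomorphism respecting the Steiner formula. On each of
these spaces define
\[
(\Lambda\phi)(X)=\frac{d}{dt}\Big|_{t=0^+}\phi(X+tB),
\]
where $B$ is the product of the unit balls of the Euclidean summands.

\begin{cor}\label{cor:Hermite}
There is a degree-preserving isomorphism
$\Val(\ell_1^r(\ell_2^m))\cong\Val(\ell_1^m(\ell_2^r))$ commuting with
$\Lambda$.
\end{cor}

\begin{proof}
On $\Val(\ell_2^m)$, the operator $\Lambda$ kills $V_0$ and sends every other
$V_k$ to a positive multiple of $V_{k-1}$. So $\Val(\ell_2^m)$ can be
identified with the $\mathfrak{sl}_2$-module $\Sym^m\R^2$, with $\Lambda$ as
lowering operator and $V_k$ of weight $2k-m$. By Theorem~\ref{thm:formulas},
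$\Lambda$ acts on tensor products by the Leibniz rule. The result follows from
Hermite reciprocity, the isomorphism of $\mathfrak{sl}_2$-modules
$\Sym^r\Sym^m\R^2\cong\Sym^m\Sym^r\R^2$~\cite[Lecture~11]{FuHa}.
\end{proof}

\section{Valuations that vanish on convex sets}
\label{sec:exotic}

All the valuations classified above are determined by their restrictions to
convex sets. For general norms this fails.

\begin{thm}\label{thm:exotic}
There is a five-dimensional normed space $F$ and a nonzero element of
$\Val(F)$ that vanishes on every compact convex set. There are also
$\phi\in\Val(F;F)$ and $X\in\K(F)$ such that $\phi(tX)$ is not a polynomial in
$t>0$.
\end{thm}

We will build a norm in which certain curved surfaces are geodesic, and are so
rigid that every nearby geodesic set is a surface of the same kind.

Let $\mathscr{Q}$ be the space of quadratic forms on $\R^2$, with any
Euclidean norm. As a vector space, $F=\R^2\times\mathscr{Q}$, with projection
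$\pi\colon F\to\R^2$. Call points $(x,A)$ and $(x',A')$ \demph{compatible} if
$(A-A')(x-x')=0$. Put
\[
\Sigma=\{(a,A):|a|=1,\ |A|\leq1,\ A(a)=0\}.
\]
This set is compact and symmetric and spans $F$, so its polar $\Sigma^\circ$
is a convex body in $F^*$. Using Lebesgue measure of total mass $1$ on
$\Sigma^\circ$, define a norm by
\[
\|w\|=\int_{\Sigma^\circ}\max\bigl\{|\pi w|,|l(w)|\bigr\}\,dl.
\]
Then $\|w\|=|\pi w|$ whenever $w$ is a multiple of a point of $\Sigma$.

\begin{lemma}\label{lemma:norm}
Let $X\in\K(F)$. Then $\pi X$ is convex, and $X$ contains the segment joining
any two incompatible points of it.
\end{lemma}

\begin{proof}
Suppose that $w=w_1+w_2$ with $\|w\|=\|w_1\|+\|w_2\|$. By continuity, the
integrands add up in the same way for every $l\in\Sigma^\circ$. Taking $l=0$
shows that $\pi$ preserves betweenness, so $\pi X$ is convex.

Now suppose also that $w=(a,A)$ with $A(a)\neq0$, scaled so that $|a|=1$. By
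strict convexity of the Euclidean disc, $w$ is not in the convex hull of
$\Sigma$. So the hyperplane $\{l:l(w)=1\}$ meets the interior of
$\Sigma^\circ$. For $l$ in the intersection, the three sums
\[
\sum_i\max\{|\pi w_i|,|l(w_i)|\},\qquad\sum_i|\pi w_i|,\qquad\sum_il(w_i)
\]
all equal $1$, which forces $l(w_1)=|\pi w_1|=|\pi w_1|\,l(w)$. These forms
$l$ span $F^*$, so $w_1=|\pi w_1|\,w$. Thus the only points between $0$ and
$w$ are those of $[0,w]$.
\end{proof}

Each quadratic form $q$ on $\R^2\times\R$ defines a map
$f\colon\R^2\to\mathscr{Q}$ by
\[
f(x)(a)=q\bigl(a,\det(x,a)\bigr).
\]
These maps, the Killing $2$-tensors of the Euclidean plane, form a
six-dimensional space. By a \demph{sheet} we mean the graph $\Gamma\sub F$ of
such an $f$. Write $\kappa(\Gamma)=q(0,1)$. Any two points of a sheet are
compatible. Translates of $\Gamma$ are sheets with the same value of $\kappa$,
and $t\Gamma$ is a sheet with $\kappa(t\Gamma)=\kappa(\Gamma)/t$. If
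$\kappa(\Gamma)\neq0$ then $\Gamma$ contains no three collinear points, since
$f(x+tb)$ is quadratic in $t$ with leading coefficient
$\kappa(\Gamma)\det(b,\cdot)^2$.

Say that points of $F$ are in \demph{general position} if their images under
$\pi$ are distinct and no three of the images are collinear.

\begin{lemma}\label{lemma:sheets}
\begin{enumerate}
\item Let $p\in F$ be compatible with points $p_i$ of a sheet $\Gamma$.
Suppose that the vectors $\pi p-\pi p_i$ span at least three distinct lines.
Then $p\in\Gamma$. The supposition holds if there are five $p_i$ in general
position, with $\pi p_i\neq\pi p$.
\item Three pairwise compatible points in general position lie on a unique
sheet, whose form $q$ depends continuously on them.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), write $p=(x,A)$ and let $\Gamma$ be the graph of $f$. The binary
quadratic form $A-f(x)$ vanishes on three lines, so is zero. For the last
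assertion, a line through $x$ contains at most two of the five points
$\pi p_i$.

For~(ii), fix non-collinear $x_1,x_2,x_3\in\R^2$. The linear map
$f\mapsto(f(x_i))_i$ is injective: if all $f(x_i)$ vanish, then~(i) for the
zero sheet shows that $f(x)=0$ for generic $x$. It takes values in the space
of compatible triples, which is cut out of $\mathscr{Q}^3$ by three
independent equations and so has dimension six. Hence it is an isomorphism
onto that space. It depends continuously on the $x_i$, and the last claim
follows.
\end{proof}

\begin{prooflike}{Proof of Theorem~\ref{thm:exotic}}
Fix a continuous function $h\colon\R\to[0,\infty)$, compactly supported in
$(0,\infty)$, with $h(1)=1$. For $X\in\K(F)$, put
\[
\phi(X)=
\begin{cases}
h(\kappa(\Gamma))\Vol(\pi X)&\text{if $X$ lies on a sheet $\Gamma$,}\\
0&\text{otherwise.}
\end{cases}
\]
This is well-defined, as $\Gamma$ is unique when $\Vol(\pi X)>0$. It is
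translation-invariant. Call $X$ \emph{curved} if $\Vol(\pi X)>0$ and $X$ lies
on a sheet with $\kappa\neq0$. Then $\phi$ vanishes on all sets that are not
curved, and in particular on convex sets.

\emph{The valuation property.} Let $Z$ be curved, on the sheet $\Gamma$. We
claim that any $Y\in\K(F)$ with $Z\sub Y\not\sub\Gamma$ contains every segment
with endpoints in $Z$. Take $p\in Y\setminus\Gamma$. Every nonempty relatively
open subset of $Z$ contains six points in general position, so by
Lemma~\ref{lemma:sheets}(i), the points incompatible with $p$ are dense in
$Z$. By Lemma~\ref{lemma:norm} and closedness, $[p,z]\sub Y$ for all $z\in Z$.
This segment contains points $p'\notin\Gamma$ arbitrarily near $z$. By the
same argument, $[p',z']\sub Y$ for all $z'\in Z$. Letting $p'\to z$ proves the
claim.

Now let $X,Y,X\cup Y,X\cap Y\in\K(F)$. The valuation identity is clear if none
of the four sets is curved, or if $X\cup Y$ lies on a sheet. Assume otherwise.
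Then one of $X$ and $Y$ is curved: for if $X\cap Y$ is curved, the claim shows
that $X$ and $Y$ cannot both leave its sheet. Say $X$ is curved. By the claim,
$X\cup Y$ contains every segment with endpoints in $X$. The interior points of
these segments are off the sheet, so lie in $Y$. Hence $X\sub Y$, and the
identity is trivial.

\emph{Continuity.} Let $X_k\to X$. The convex sets $\pi X_k$ converge to
$\pi X$, and so do their areas. We may therefore assume that $\Vol(\pi X)>0$.
Choose six points $p_i\in X$ in general position, and points $p_i^k\in X_k$
converging to them. If $X_k$ lies on a sheet for all $k$ in some subsequence,
then by Lemma~\ref{lemma:sheets}(ii) the sheets converge to one containing
$X$, and $\phi(X_k)\to\phi(X)$ along that subsequence. For the remaining $k$
we have $\phi(X_k)=0$. So it suffices to show that if $X$ is curved, then
$X_k$ lies on a sheet for all large $k$.

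Choose $\delta>0$ so that the $\pi p_i$ are more than $2\delta$ apart. For
large $k$, any two points of $X_k$ whose projections are at least $\delta$
apart are compatible. Otherwise Lemma~\ref{lemma:norm} would give, in the
limit, a nondegenerate segment in $X$. So the $p_i^k$ are pairwise compatible,
and by Lemma~\ref{lemma:sheets} they lie on one sheet. The projection of any
point of $X_k$ is at distance at least $\delta$ from five of the $\pi p_i^k$,
so that point lies on the same sheet.

\emph{Conclusion.} Let $X$ be the graph of $f(x)=\det(x,\cdot)^2$ over a
closed disc about $0$ on which $f$ is $1$-Lipschitz. Differences of points of
$X$ are multiples of points of $\Sigma$, so $X$ is isometric to the disc, and
is geodesic. We have $\phi(tX)=t^2h(1/t)\Vol(\pi X)$, which is not a
polynomial. Finally, average $\phi$ over the linear isometry group of $F$. The
result lies in $\Val(F)$ and vanishes on convex sets. It is positive at $X$,
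because $\phi$ is continuous and nonnegative with $\phi(X)>0$.
\end{prooflike}

\end{document}
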